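\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\sff}{\mathsf f}
\newcommand{\scc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Optimal regularity of the density for a\\[1mm] three dimensional stochastic wave equation}
\end{center}
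\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} Let $p_{t,x}(y)$ be the density of the solution to a nonlinear stochastic wave equation on $\IR^3$, driven by a noise that is white in time and has spatial covariance $\varphi(x)|x|^{-\beta}$. Sanz-Sol\'e proved that $(t,x)\mapsto p_{t,x}(y)$ is at least as regular as the sample paths, whose H\"older exponent is below $(2-\beta)/2$. We determine the optimal regularity. If the free wave generated by the initial data has H\"older regularity of order $\rho>0$, and $\varphi$ of order $\kappa\ge0$, then the density and all its $y$-derivatives have regularity of order
$$\min\big(\rho,\ 2+\max(\kappa,1-\beta)\big),$$
and this cannot be improved. We also obtain the optimal exponent for a general covariance function satisfying Dalang's condition. For a class of noises containing the Riesz kernels, ellipticity can be replaced by a condition at a single point. The results therefore cover the hyperbolic Anderson model.
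\medskip

\noindent{\bf AMS Subject Classification}\\
{\sl Primary}: 60H15, 60H07. {\sl Secondary}: 60G60, 35L05.

\section{Introduction}

This article concerns the one-point laws of the solution to
\begin{equation}\label{swe}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u=\sigma(u)\dot F+b(u),\qquad
u(0,\cdot)=v_0,\quad \frac{\partial u}{\partial t}(0,\cdot)=\tilde v_0,
\end{equation}
on $]0,\infty[\times\IR^3$, with $v_0\in\mathcal C^1$ and $\tilde v_0$ continuous. The centered Gaussian noise $\dot F$ has covariance $\delta_0(t-s)f(x-y)$. Here $f\ge0$ is a tempered, non-negative definite function that is not almost everywhere zero. Its spectral measure $\mu=\cF^{-1}f$ satisfies Dalang's condition \cite{dalang}
\begin{equation}\label{cov}
\int_{\IR^3}\frac{\mu(d\eta)}{1+|\eta|^2}<\infty .
\end{equation}
The main example is
\begin{equation}\label{riesz}
f=\varphi k_\beta,\qquad k_\beta(x)=|x|^{-\beta},\quad \beta\in\,]0,2[,\quad\varphi\text{ bounded}.
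\end{equation}

Let $d\omega$ be the uniform probability on the unit sphere $S^2$. The wave kernel is the measure $G(t)$ defined by $\int\psi\,dG(t)=t\int\psi(t\omega)\,d\omega$, and the free wave is
\begin{equation}\label{free}
w(t,x)=\int_{S^2}\big(v_0+t\,\omega\cdot\nabla v_0+t\,\tilde v_0\big)(x+t\omega)\,d\omega .
\end{equation}
With $M$ the martingale measure of $F$, equation (\ref{swe}) means that
\begin{align}
u(t,x)=w(t,x)&+\int_0^t\!\int G(t-s,x-z)\,\sigma(u(s,z))\,M(ds,dz)\nonumber\\
&+\int_0^t\big(G(t-s)*b(u(s,\cdot))\big)(x)\,ds .\label{mild}
\end{align}
For Lipschitz coefficients, Picard iteration gives a unique solution whose moments of all orders are locally bounded \cite[Theorem 4.3]{dq}. No growth condition on $w$ is needed, since only the backward light cone of $(t,x)$ is involved.

When $\sigma$ and $b$ are smooth and $\inf|\sigma|>0$, the variable $u(t,x)$ has a density $p_{t,x}(y)$ that is smooth in $y$ \cite{qss,nq}. To our knowledge, the best result on its dependence on $(t,x)$ is still the following one, due to Sanz-Sol\'e \cite[Theorem 2.1]{ss}.

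\begin{theorem}\label{old}
Let $f$ be given by (\ref{riesz}), with $\varphi>0$ of class $\mathcal C^1$ and $\nabla\varphi\in\mathcal C_b^\delta$. Let $v_0\in\mathcal C^2$, and let $\Delta v_0$ and $\tilde v_0$ be H\"older continuous of orders $\gamma_1$ and $\gamma_2$, where $\delta,\gamma_1,\gamma_2\in\,]0,1]$. Suppose that $\sigma,b$ are smooth with bounded derivatives of all positive orders and that $\inf|\sigma|>0$. Then $(t,x)\mapsto p_{t,x}(y)$ is H\"older continuous, uniformly in $y$, of any order
$$\alpha<\gamma_1\wedge\gamma_2\wedge\tfrac{2-\beta}2\wedge\tfrac{1+\delta}2 .$$
\end{theorem}

Statements of this kind are understood locally in $t>0$, because $\sup_yp_{t,x}(y)\to\infty$ as $t\downarrow0$. The range of $\alpha$ is the one known for the sample paths \cite{dss}; see also \cite{hhn}. Earlier, Morien \cite{morien} for the heat equation, and Millet and Morien \cite{mm} for the planar wave equation, had found H\"older exponents for the density that exceed those of the paths. In \cite{ss} the lack of such a gain is attributed to the singularity of $G$.

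We show that this singularity is no obstruction. Under the hypotheses of Theorem \ref{old} the optimal exponent is $\gamma_2$, endpoint included, whatever the values of $\beta$, $\delta$ and $\gamma_1$. For smooth initial data it is $3+\delta$. If $\varphi$ is smooth as well, the density is $\mathcal C^\infty$ in $(t,x,y)$. These are special cases of Theorem \ref{main} and Proposition \ref{sharp}.

We also weaken the ellipticity assumption. If $\mu$ has a polynomial lower bound, it is enough that $\sigma(v_0(z))\ne0$ at one point of the sphere $|z-x|=t$. Conditions at one point are known to give smoothness in $y$ for the heat equation \cite{mn,chn}; see \cite{cn} for the wave equation on the line. The results we know for non-elliptic wave equations in higher dimensions give only the existence of a density on $\{\sigma\neq0\}$ \cite{sssuss,bnqz}. In this case even the smoothness in $y$ seems to be new.

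The proof never compares the random variables $u(t,x)$ and $u(\bar t,\bar x)$. A translation and a dilation send each backward light cone to a fixed one, so that $(t,x)$ enters only through the starting time, the free wave, the covariance and a factor in front of $b$. This extends the argument that gives spatial stationarity in \cite{dalang}. We then differentiate the law with respect to these parameters by means of Kolmogorov's equation. The time translation supplies two derivatives at no cost in the regularity of $\varphi$, and the dilation supplies $\kappa$ more.

The Markov process we use is a finite-dimensional version of the forward curve of a Volterra equation; see \cite{vz,gp}. Comparing generators of finite-dimensional approximations is also a known way of comparing covariances \cite{ck}. The main new ingredients are in Lemma \ref{chain}. The first is a bound for products of transition operators and differential operators that depends only on the \emph{largest} coefficient of each differential operator, and hence not on the dimension. The second, used in the non-elliptic case, is a perturbation of the noise that creates a wave focusing at $(t,x)$. As in \cite{fp}, the length of the time window we use depends on the Fourier variable.

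We finish with some notation and known facts. For $\rho=n+\gamma$, with $n\ge0$ an integer and $\gamma\in\,]0,1]$, let $\Lip^\rho$ be the class of $\mathcal C^n$ functions whose derivatives of order $n$ are locally $\gamma$-H\"older. Thus $\Lip^1$ means locally Lipschitz. By $\Lip^0$ we mean Borel and locally bounded. On a compact box $\Lip^\rho$ carries its usual norm, and its closed balls are closed under pointwise convergence. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

Let $\cH$ be the Hilbert space associated with the spatial covariance. If $\nu,\nu'$ are translates of $G(R),G(R')$ multiplied by bounded Borel functions, then they belong to $\cH$, they are the limits there of their mollifications, and
\begin{equation}\label{inner}
\langle\nu,\nu'\rangle_\cH=\iint f(z-z')\,\nu(dz)\nu'(dz')=\int\cF\nu\,\overline{\cF\nu'}\,d\mu .
\end{equation}
Moreover, $\cF G(R)(\eta)=\sin(R|\eta|)/|\eta|$ and
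\begin{equation}\label{conv}
(G(R)*G(R'))(dz)=\frac1{8\pi|z|}\,1_{\{|R-R'|\le|z|\le R+R'\}}\,dz .
\end{equation}
See Lemma 2.1 and the last section of \cite{hhn}. For Malliavin calculus we follow \cite{nualart}.

\section{Main Result}

\begin{theorem}\label{main}
Assume that:
\begin{itemize}
\item[(a)] the covariance $f$ satisfies (\ref{cov});
\item[(b)] $w\in\Lip^\rho([0,\infty[\times\IR^3)$ for some $\rho>0$;
\item[(c)] $\sigma$ and $b$ are smooth, with bounded derivatives of all positive orders.
\end{itemize}
Let $t_0>0$ and $x_0\in\IR^3$, and suppose that one of the following holds:
\begin{itemize}
\item[(N1)] $\inf|\sigma|>0$;
\item[(N2)] $\sigma(v_0(x_0+z_0))\ne0$ for some $z_0$ with $|z_0|=t_0$, and $\mu(d\eta)\ge c(1+|\eta|)^{-N_0}d\eta$ for some $c,N_0>0$.
\end{itemize}
Then, for $(t,x)$ in a closed cube $\mathcal N$ centered at $(t_0,x_0)$, the variable $u(t,x)$ has a density $p_{t,x}\in\mathcal C^\infty(\IR)$. For all integers $j,k\ge0$, the functions
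$$(t,x)\mapsto(1+|y|)^k\,\partial_y^jp_{t,x}(y)$$
have the following properties, uniformly in $y\in\IR$.
\begin{itemize}
\item[(i)] They are bounded in $\Lip^{\rho\wedge1}(\mathcal N)$. As functions of $x$ they are bounded in $\Lip^\rho$, uniformly in $t$.
\item[(ii)] If $f$ is of the form (\ref{riesz}) with $\varphi\in\Lip^\kappa$, $\kappa\ge0$, they are bounded in $\Lip^{\rho\wedge\rho_*}(\mathcal N)$, where
$$\rho_*=2+\max(\kappa,1-\beta).$$
\end{itemize}
\end{theorem}

By (\ref{free}), assumption (b) holds if $v_0\in\Lip^{\rho+1}$ and $\tilde v_0\in\Lip^\rho$. The lower bound in (N2) holds for (\ref{riesz}) whenever $\varphi$ is continuous and non-negative definite, because $\mu$ is then the convolution of $|\eta|^{\beta-3}$ with a finite non-zero measure. This includes constant and Gaussian $\varphi$. We therefore have the following consequences.

\begin{corollary}
\begin{itemize}
\item[(1)] Under the hypotheses of Theorem \ref{old}, the map $(t,x)\mapsto p_{t,x}(y)$ is locally H\"older continuous of order $\gamma_2$, uniformly in $y$. If the initial data are smooth, it is in $\Lip^{3+\delta}$. If $\varphi$ is smooth too, then $p\in\mathcal C^\infty(]0,\infty[\times\IR^3\times\IR)$.
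\item[(2)] For the hyperbolic Anderson model $\sigma(u)=u$, $b=0$, with $f=k_\beta$, smooth initial data and $v_0$ nowhere zero, $p\in\mathcal C^\infty(]0,\infty[\times\IR^3\times\IR)$.
\end{itemize}
\end{corollary}

\noindent{\it Proof of Theorem \ref{main}:} In case (ii) we may assume that $\rho\le\rho_*$. Fix $k\ge0$ and set $g(y)=y^ke^{i\xi y}$, $\xi\in\IR$. We write $C(\xi)$ for any quantity that is $O((1+|\xi|)^{-N})$ for every $N$. Our aim is to bound the relevant norms of $(t,x)\mapsto E\,g(u(t,x))$ by $C(\xi)$.

\step{Step 1: reduction to a fixed cone}

Extend $w$ to an element of $\Lip^\rho(\IR^4)$, and extend the noise to negative times. Let $u_{t'}$ solve (\ref{mild}) with the same $w$, but with both integrals starting at $t'$. For $\zeta=(t,x)$ put
$$K(\tau,\zeta)=E\,g(u_{t-\tau}(t,x)),\qquad\text{so that}\qquad E\,g(u(t,x))=K(t,t,x).$$

Let $\Lambda=\{(s,z):-2t_0\le s\le0,\ |z|\le|s|\}$, with vertex $o=(0,0)$. For $a=(s_a,y_a)\in\Lambda$ set $G^a_s(dz)=G(s_a-s,y_a-dz)$ if $s<s_a$, and $G_s^a=0$ otherwise. For $s\ge-2t_0$ this measure is carried by $\{z:(s,z)\in\Lambda\}$.

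A \emph{parameter} is a triple $\theta=(\sw,\sff,\scc)$ consisting of a continuous function on $\Lambda$, a covariance and a real number. Given $\theta$ and a starting time $r$, consider the equation
\begin{align}
\bar u(a)=\sw(a)&+\int_r^0\!\int G_s^a(z)\,\sigma(\bar u(s,z))\,M(ds,dz)\nonumber\\
&+\scc\int_r^0ds\int G_s^a(dz)\,b(\bar u(s,z)),\qquad a\in\Lambda.\label{cone}
\end{align}
From now on $M$ and $\cH$ correspond to the covariance $\sff$. The noise $\lambda^2\dot F(t+\lambda s,x+\lambda z)$ has spatial covariance $\lambda^3f(\lambda\,\cdot)$. Hence $u_{t-\tau}(\zeta+\lambda a)$, $s_a\ge r$, solves (\ref{cone}) with $r=-\tau/\lambda$ and
$$\theta=\theta(\zeta,\lambda):=\big(w(\zeta+\lambda\,\cdot),\ \lambda^3f(\lambda\,\cdot),\ \lambda^2\big).$$

Fix a small $\eps_0>0$, to be specified in Step 3, and let $J=[-t_0-\eps_0,-t_0+\eps_0]$. Let $\Theta$ be the convex hull of the $\theta(\zeta,\lambda)$ with $|\zeta-(t_0,x_0)|_\infty\le\eps_0$ and $|\lambda-1|\le\eps_0$. In case (i) we allow only $\lambda=1$, so that the covariance does not vary. On the span of $\Theta-\Theta$ define
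$$\|\dot\theta\|_{(0)}=\sup_\Lambda|\dot\sw|+\sup_{0<|z|\le4t_0}|z|^\beta|\dot\sff(z)|+|\dot\scc| ,$$
omitting the middle term in case (i). Covariances that agree on $\{|z|\le4t_0\}$ are identified. If $\rho>1$, let $\|\dot\theta\|_{(1)}$ be $\|\dot\theta\|_{(0)}$ plus the Lipschitz constant of $\dot\sw$. Denote the completions by $\mathbb B_0$ and $\mathbb B_1$. The following properties are immediate:
\begin{itemize}
\item[(P1)] $\zeta\mapsto\theta(\zeta,1)$ is $\Lip^{\rho}$ for $\|\cdot\|_{(0)}$ and, if $\rho>1$, it is $\Lip^{\rho-1}$ for $\|\cdot\|_{(1)}$;
\item[(P2)] in case (ii), if $2<\rho\le2+\kappa$, then $(\zeta,\lambda)\mapsto\theta(\zeta,\lambda)$ is $\Lip^{\rho-2}$ for $\|\cdot\|_{(1)}$.
\end{itemize}

The norms $\|G^a_s\|_\cH$ are bounded uniformly in $a$, $s$ and $\theta\in\Theta$. Since $\sff\ge0$, the inequalities of Burkholder and Minkowski give, for predictable $Z$ and $p\ge2$,
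\begin{equation}\label{bdg}
\Big\|\int_r^t\!\int G_s^a\,Z\,dM\Big\|_p^2+\Big\|\int_r^tds\int Z\,dG_s^a\Big\|_p^2
\le C\int_r^t\sup_z\|Z(s,z)\|_p^2\,ds .
\end{equation}

\step{Step 2: a Markovian approximation}

Split $\Lambda$ into finitely many Borel cells of diameter at most $\delta_I$. In the closure of each cell choose a point with maximal time coordinate. Let $I$ consist of these points and $o$, and let $\pi:\Lambda\to I$ send each cell to its chosen point. Thus
\begin{equation}\label{pi}
|\pi(a)-a|\le\delta_I,\qquad s_{\pi(a)}\ge s_a .
\end{equation}
Unless stated otherwise, constants are independent of $I$, $\theta\in\Theta$ and $r\in J$. Those denoted by $C$ are also independent of $\xi$.

For $v\in\IR^I$ and $a\in I$ put
\begin{align*}
\Sigma_s(a;v)&=\sigma\big(\sw(s,z)+v(\pi(s,z))\big)\,G_s^a(dz)\in\cH,\\
B_s(a;v)&=\scc\int b\big(\sw(s,z)+v(\pi(s,z))\big)\,G_s^a(dz).
\end{align*}
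Consider the It\^o equation in $\IR^I$
\begin{equation}\label{sde}
dX_s(a)=\langle\Sigma_s(a;X_s),dM_s\rangle+B_s(a;X_s)\,ds,\qquad X_r=0 .
\end{equation}
We write $U_s(z)=\sw(s,z)+X_s(\pi(s,z))$ and $Y=\sw(o)+X_0(o)$. With $\partial_a=\partial/\partial v(a)$, the generator is
$$L_s=\sum_aB_s(a;v)\,\partial_a+\frac12\sum_{a,a'}\langle\Sigma_s(a;v),\Sigma_s(a';v)\rangle_\cH\,\partial_a\partial_{a'} .$$
For fixed $I$, the coefficients of (\ref{sde}) are smooth in $v$ with bounded derivatives, so the classical theory applies (\cite[Chapter 2]{krylov}, \cite[Section 2.2]{nualart}). The solution belongs to $\mathbb D^\infty$. The transition operators $P_{s,t}$ preserve the smooth functions whose derivatives all have polynomial growth, and on these functions
\begin{equation}\label{kolm}
P_{s,t}=\mathrm{Id}+\int_s^tL_{s'}P_{s',t}\,ds' .
\end{equation}
Set $\Phi(v)=g(\sw(o)+v(o))$, $\Psi_s=P_{s,0}\Phi$ and $V(r,\theta)=\Psi_r(0)=E\,g(Y)$. We claim that
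\begin{equation}\label{limit}
\lim_{\delta_I\to0}V(r,\theta(\zeta,\lambda))=K(-\lambda r,\zeta).
\end{equation}

First, the solution $\bar u$ of (\ref{cone}) is $L^2$-continuous on $\Lambda$. Indeed, the Picard iterates converge uniformly, and $a\mapsto Z\,G_s^a$ is continuous in $L^2(\Omega;\cH)$ whenever $z\mapsto Z(z)$ is $L^2$-continuous. By uniform approximation it suffices to check the latter for $Z(z)=e^{i\eta_0\cdot z}$, where it follows from (\ref{inner}), (\ref{cov}) and dominated convergence.

Now let $\bar X_t(a)$ be the sum of the two integrals in (\ref{cone}), stopped at time $t$. For $a=\pi(s,z)$, (\ref{bdg}) gives $\|\bar X_s(a)-(\bar u-\sw)(a)\|_2\le C\delta_I^{1/2}$. Therefore $\sw(s,z)+\bar X_s(\pi(s,z))\to\bar u(s,z)$ in $L^2$, uniformly. By (\ref{bdg}) and Gronwall's lemma, $\sup_{t,a}\|X_t(a)-\bar X_t(a)\|_2\to0$. Hence $Y\to\bar u(o)$ in $L^2$. All moments of $Y$ are bounded, again by (\ref{bdg}), and (\ref{limit}) follows.

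\step{Step 3: an estimate independent of the dimension}

A \emph{coefficient of degree $n$} is a finite sum of functions of the form
$$v\mapsto\int_{\Lambda^j}\prod_{i=1}^j\psi_i\big(\sw(e_i)+v(\pi(e_i))\big)\,\nu(de_1,\dots,de_j),$$
where $0\le j\le n$, $\nu$ is a finite signed measure, and each $\psi_i$ is one of $\sigma^{(l)},b^{(l)}$, $0\le l\le n$. The terms with $j=0$ are constants. The \emph{size} $|c|$ of a coefficient $c$, in a given representation, is the sum of the total variations of its measures. Applying $\partial_a$ to the $i$-th factor restricts $\nu$ to $\{\pi(e_i)=a\}$. Hence $\partial_ac$ is a coefficient of degree $n+1$, and
\begin{equation}\label{l1}
\sum_{a\in I}|\partial_ac|\le n|c| .
\end{equation}

For a word $\ba=a_1\cdots a_j$ in the alphabet $I$, write $|\ba|=j$ and $\partial_\ba=\partial_{a_1}\cdots\partial_{a_j}$. For a set $S$ of positions, $\ba_S$ is the corresponding subword. An \emph{operator of degree $n$} is an expression $A=\sum_{|\ba|\le n}c_\ba\partial_\ba$ with coefficients of degree $n$. Its size is
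$$|A|=\max_\ba|c_\ba| .$$
For instance $|L_s|\le C$. We write $A_m=\sum m(\ba)\partial_\ba$ for an operator with constant coefficients $m(\ba)$.

Leibniz's rule reads $\partial_\be\circ(c_\ba\partial_\ba)=\sum_S(\partial_{\be_S}c_\ba)\,\partial_{\be_{S^c}\ba}$. Once the word $\be_{S^c}\ba$, the length of $\be$ and the set $S$ are fixed, only $\be_S$ is free, and it can be summed by (\ref{l1}). Consequently, for each $N$,
\begin{equation}\label{leib}
\partial_\be\circ A=\sum_\ba c_{\ba,\be}\,\partial_\ba,\qquad\max_\ba\sum_{|\be|\le N}|c_{\ba,\be}|\le C|A| .
\end{equation}

A \emph{chain} is a number
$$\mathcal C=\big(P_{r,s_1}A_1P_{s_1,s_2}A_2\cdots A_qP_{s_q,0}\Phi\big)(0),\qquad r\in J,\quad r\le s_1\le\dots\le s_q\le0 .$$

\begin{lemma}\label{chain}
If $\eps_0$ is small enough, there is $\eps(\xi)>0$ such that $\delta_I\le\eps(\xi)$ implies
$$|\mathcal C|\le C(\xi)\,|A_1|\cdots|A_q| .$$
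The factor $C(\xi)$ depends on the chain only through $q$ and the degrees of the $A_i$.
\end{lemma}

\pf We may assume that $|A_i|\le1$.
\smallskip

\noindent{\it (a) An adapted representation.} We construct an adapted family $m_s=(m_s(\ba))$, indexed by words of bounded length, such that
\begin{equation}\label{rep}
\mathcal C=E\big[(A_{m_0}\Phi)(X_0)\big].
\end{equation}
Start from $A_{m_r}=\mathrm{Id}$. At the time $s_i$, replace $m(\ba)$ by $\sum_\be c_{\ba,\be}(X_{s_i})m(\be)$, where the $c_{\ba,\be}$ are given by (\ref{leib}) for $A_i$. Between these times let $dm_s=\langle\alpha_s,dM_s\rangle+\alpha'_s\,ds$, where $\alpha$ and $\alpha'$ are defined word by word by
\begin{align*}
A_\alpha&=\sum_\be m(\be)\sum_{S\ne\emptyset}\sum_a\big(\partial_{\be_S}\Sigma(a)\big)\,\partial_{a\be_{S^c}},\\
A_{\alpha'}&=\sum_\be m(\be)\Big\{\sum_{S\ne\emptyset}\sum_a\big(\partial_{\be_S}B(a)\big)\,\partial_{a\be_{S^c}}\\
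&\qquad\qquad+\frac12\sum_{\substack{S,S'\ne\emptyset\\S\cap S'=\emptyset}}\sum_{a,a'}
\big\langle\partial_{\be_S}\Sigma(a),\partial_{\be_{S'}}\Sigma(a')\big\rangle_\cH\,\partial_{aa'\be_{(S\cup S')^c}}\Big\}.
\end{align*}
Here the derivatives of $\Sigma$ and $B$ are evaluated at $(s,X_s)$. This is a linear equation with bounded coefficients, and it does not increase the length of words.

By It\^o's formula, the drift of $(A_{m_s}\Psi)(X_s)$, for smooth $\Psi$, is
$$L_sA_m\Psi+\sum_{\ba,a}\langle\alpha(\ba),\Sigma(a)\rangle_\cH\,\partial_a\partial_\ba\Psi+A_{\alpha'}\Psi=A_mL_s\Psi .$$
To see the equality, expand the right side by Leibniz's rule. The first term on the left collects the contributions in which no coefficient of $L_s$ is differentiated. The second collects those in which exactly one of the two factors $\Sigma$ is differentiated, and the third collects the others. By (\ref{kolm}), it follows that $(A_{m_s}P_{s,t}\Psi)(X_s)$ is a martingale between consecutive times $s_i$. Together with the jump rule, this proves (\ref{rep}).

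Observe that, for $j\ge1$,
$$\partial_{e_1\cdots e_j}\Sigma_s(a;X_s)=\sigma^{(j)}(U_s(z))\,1_{\{e_1=\dots=e_j=\pi(s,z)\}}\,G_s^a(dz).$$
Hence, for a fixed word $\ba$, $\alpha_s(\ba)$ is a sum of a bounded number of terms
\begin{equation}\label{form1}
\sigma^{(j)}(U_s(z))\,m_s(\be(z))\,G_s^a(dz),
\end{equation}
where $\be(z)$ is a non-random word depending on $\pi(s,z)$. Likewise, $\alpha_s'(\ba)$ is a sum of a bounded number of terms
\begin{equation}\label{form2}
\begin{gathered}
\scc\int b^{(j)}(U_s(z))\,m_s(\be(z))\,G_s^a(dz),\\
\frac12\iint\sigma^{(j)}(U_s(z))\,\sigma^{(j')}(U_s(z'))\,m_s(\be(z,z'))\,\sff(z-z')\,G_s^a(dz)G_s^{a'}(dz').
\end{gathered}
\end{equation}
In all of them $j,j'\ge1$, and no sum over $I$ remains.
\smallskip

\noindent{\it (b) Choice of a direction.} For $0<\eps\le\eps_0$ we construct a non-random $h\in L^2([r,0];\cH)$ and functions $\phi_s\ge0$ such that $\langle\psi G_s^a,h_s\rangle_\cH=\int\psi\phi_s\,dG_s^a$ for bounded Borel $\psi$, and
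\begin{equation}\label{dir}
\|h\|^2\le C\eps^{-N_1},\qquad
\Gamma(a):=\int_r^0ds\int\phi_s\,dG_s^a\le C\Big(1\wedge\frac\eps{|s_a|}\Big),\qquad\Gamma(o)\ge\frac1C .
\end{equation}
Here $N_1\ge1$ is fixed, and constants do not depend on $\eps$.

Under (N1), let $\varkappa=\int_0^\eps\|G(R)\|_\cH^2\,dR$, $h_s=\varkappa^{-1}1_{[-\eps,0]}(s)G_s^o$ and $\phi_s=\sff*h_s$. Since $\mu$ charges some ball, (\ref{inner}) gives $\varkappa\ge\eps^3/C$ for small $\eps_0$, uniformly on $\Theta$. We have $\|h\|^2=1/\varkappa$ and $\Gamma(o)=1$. By (\ref{conv}), $\|G_s^a\|_\cH\le\|G_s^o\|_\cH$, so $\Gamma(a)\le1$. Finally $\Gamma(a)=0$ if $s_a\le-\eps$.

Under (N2), choose a compact interval centered at $v_0(x_0+z_0)$ on which $\sigma$ does not vanish. If $\eps_1<t_0/2$ and $\eps_0\le\eps_1/8$ are small, then $\sw(s,z)$ lies in this interval whenever $|s+t_0|\le2\eps_0$ and $|z-z_0|\le\eps_1$. By convexity this holds for all $\theta\in\Theta$. Take $\chi\in\mathcal C_c^\infty(]-1,1[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and set
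$$\phi_s(z)=\frac1\eps\,1_{[r,r+\eps]}(s)\,\chi\Big(\frac{|z-z_0|}{\eps_1}\Big)\,\chi\Big(\frac{|z|-|s|}\eps\Big).$$
The lower bound on the spectral measure holds uniformly on $\Theta$. It gives $|\int\psi\phi_s\,dz|\le C\|\psi\|_\cH\|\phi_s\|_{H^{N_0/2}}$ for test functions $\psi$. The Riesz representation theorem provides $h_s$ and the first bound in (\ref{dir}). The formula for $\langle\psi G_s^a,h_s\rangle_\cH$ follows by mollification.

For $s\in[r,r+\eps]$, the sphere $|z|=|s|$ meets the ball $|z-z_0|\le\eps_1/2$ in a set whose area is bounded below. Hence $\Gamma(o)\ge1/C$. Clearly $\Gamma(a)\le C$, so suppose that $|s_a|\ge2\eps$. The measure $G_s^a$ is carried by $\{|z|\le|s|+|y_a|-|s_a|\}$. It can therefore charge the shell $\{||z|-|s||\le\eps\}$ only if $|y_a|\ge|s_a|/2$. Its image under $z\mapsto|z|$ has density at most $\varrho/(2|y_a|)$ at the point $\varrho$. The shell thus has mass at most $C\eps/|s_a|$, and (\ref{dir}) follows.
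\smallskip

\noindent{\it (c) Moment bounds and nondegeneracy.} Let $\cD Z=\langle DZ,h\rangle$ be the Malliavin derivative in the direction $h$. For all $l\ge0$ and $p\ge2$,
\begin{equation}\label{mom}
\sup_{s,a}\|\cD^lX_s(a)\|_p+\sup_{s,\ba}\|\cD^lm_s(\ba)\|_p\le C .
\end{equation}
These norms are finite for fixed $I$. To bound them uniformly we use induction on $l$, first for $X$ and then for $m$, together with
$$\cD^l\!\iint G_s^a\,Z\,dM=\iint G_s^a\,\cD^lZ\,dM+l\int ds\int\phi_s\,\cD^{l-1}Z\,dG_s^a .$$
By (\ref{dir}), the last term has norm at most $C\sup_{s,z}\|\cD^{l-1}Z(s,z)\|_p$. After applying $\cD^l$ to (\ref{sde}), (\ref{form1}) and (\ref{form2}), the $l$-th derivative of the unknown appears linearly, with bounded factors. All other terms are controlled by H\"older's inequality and the bounds already obtained. Then (\ref{bdg}), Minkowski's inequality and Gronwall's lemma propagate (\ref{mom}) between the times $s_i$. At $s_i$ we use (\ref{leib}) and the bound $\|\cD^l(c(X_s))\|_p\le C|c|$, valid for any coefficient $c$. This proves (\ref{mom}).

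Next write
$$\cD X_t(a)=\int_r^tds\int\sigma(U_s)\,\phi_s\,dG_s^a+\mathcal R_t(a),$$
where $\mathcal R_t(a)$ is the sum of the integrals of $\sigma'(U_s)\cD U_s$ and $\scc\,b'(U_s)\cD U_s$. The first term has norm at most $C\Gamma(a)$. If $\delta_I\le\eps$, then (\ref{bdg}), (\ref{pi}) and (\ref{dir}) give
$$\max_a\|\mathcal R_t(a)\|_p^2\le C\int_r^t\Big[\Big(1\wedge\frac\eps{|s|}\Big)^2+\max_a\|\mathcal R_s(a)\|_p^2\Big]ds .$$
Hence $\|\mathcal R_0(o)\|_p\le C\eps^{1/2}$.

Under (N1), $\sigma$ has constant sign, so the first term of $\cD Y=\cD X_0(o)$ has modulus at least $\inf|\sigma|$. Under (N2), $\|U_s(z)-\sw(s,z)\|_p\le C\eps^{1/2}$ for $s\le r+\eps$. Up to an error of this order, the first term is then $\int ds\int\sigma(\sw)\phi_s\,dG_s^o$, whose modulus is bounded below. In both cases, Markov's inequality gives a constant $c_0>0$ such that
\begin{equation}\label{nondeg}
P(|\cD Y|<c_0)\le C_N\,\eps^N\qquad\text{for all }N .
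\end{equation}

\noindent{\it (d) Integration by parts.} Take $\eps=\eps(\xi):=\eps_0(1+|\xi|)^{-1/(2N_1)}$. By (\ref{rep}) and (\ref{mom}), $\mathcal C=E[e^{i\xi Y}Z]$ with $\|\cD^lZ\|_p\le C_{l,p}(1+|\xi|)^{N_2}$, where $N_2$ is the sum of the degrees of the $A_i$. This settles the case $|\xi|\le1$.

For $|\xi|>1$, let $\psi$ be smooth and bounded, with bounded derivatives and $\psi(x)=1/x$ for $|x|\ge c_0$. The duality relation $E[\cD Z']=E[Z'M(h)]$ gives
$$E[e^{i\xi Y}Z]=E\big[e^{i\xi Y}Z\,\big(1-\psi(\cD Y)\cD Y\big)\big]+E[e^{i\xi Y}\,TZ],$$
where $TZ=(i\xi)^{-1}(M(h)-\cD)\big(\psi(\cD Y)Z\big)$. By (\ref{nondeg}), the first term on the right is at most $C(\xi)\|Z\|_2$. Since $\cD M(h)=\|h\|^2$, (\ref{dir}) and (\ref{mom}) yield
$$\|\cD^lTZ\|_p\le C|\xi|^{-1/2}\max_{l'\le l+1}\|\cD^{l'}Z\|_{2p}.$$
Iterating $2(N+N_2)$ times gives $|\mathcal C|\le C_N|\xi|^{-N}$. \qed

From now on we assume that $\delta_I\le\eps(\xi)$.

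\step{Step 4: derivatives with respect to the parameter}

Let $d$ denote differentiation in $\theta$. The generator is linear in $(\sff,\scc)$ and smooth in $\sw$. A derivative in $\sw$ replaces a factor $\psi_i$ by $\psi_i'$ and multiplies the measure by $\dot\sw(e_i)$. Also, $\iint k_\beta(z-z')G_s^a(dz)G_s^{a'}(dz')\le C$. Hence
$$\big|d^nL_s[\dot\theta_1,\dots,\dot\theta_n]\big|\le C\prod_i\|\dot\theta_i\|_{(0)} .$$
Moreover $d\Phi[\dot\theta]=\dot\sw(o)\,\partial_o\Phi$. By It\^o's formula and (\ref{kolm}),
$$P^{\theta'}_{s,t}-P^\theta_{s,t}=\int_s^tP^{\theta'}_{s,s'}\big(L_{s'}^{\theta'}-L_{s'}^\theta\big)P^\theta_{s',t}\,ds' .$$
Using this identity twice shows, for fixed $I$, that $P_{s,t}$ is differentiable on $\Theta$ with a quadratic remainder, and that $dP_{s,t}=\int_s^tP_{s,s'}(dL_{s'})P_{s',t}\,ds'$.

By induction, $V(r,\cdot)$ has derivatives of all orders on $\Theta$. They are multilinear forms on $\mathbb B_0$, given by finite sums of chains and iterated time integrals of chains. Although $\Theta$ need not be open, it is convex and its differences span a dense subspace of $\mathbb B_0$. So these derivatives are unique, and Taylor's formula and the chain rule hold as usual. The same applies to $(L_r\Psi_r)(0)=-\partial_rV$. Lemma \ref{chain} gives, for every $n\ge0$ and directions with $\|\dot\theta_i\|_{(0)}\le1$,
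\begin{equation}\label{first}
|d^nV(r,\theta)|\le C(\xi),\qquad|d^nV(r,\theta)-d^nV(r',\theta)|\le C(\xi)\,|r-r'| .
\end{equation}

\step{Step 5: the second derivative in the starting time}

In this step we are in case (ii), and $\rho>1$.

\begin{lemma}\label{spheres}
Let $a,a'\in\Lambda$ and $|q|\le Ck_\beta$. Let $\psi,\tilde\psi$ be functions on $\Lambda$ whose suprema and Lipschitz constants are at most $C$. Put
$$Q(r)=\iint\psi(r,z)\,\tilde\psi(r,z')\,q(z-z')\,G_r^a(dz)G_r^{a'}(dz').$$
\begin{itemize}
\item[(1)] $Q$ is absolutely continuous on $[-2t_0,0]$ and vanishes for $r\ge s_a\wedge s_{a'}$. For almost every smaller $r$, $|Q'(r)|\le C(s_a+s_{a'}-2r)^{1-\beta}$.
\item[(2)] If $\beta<1$, $q=f$, and $\psi,\tilde\psi$ are bounded in $\mathcal C^2$, then $|Q'(r)-Q'(r')|\le C|r-r'|^{1-\beta}$ for $r,r'<s_a\wedge s_{a'}$.
\end{itemize}
\end{lemma}

\pf (1) Let $R_+=s_a+s_{a'}-2r$ and $R_-=s_a-s_{a'}$ be the sum and the difference of the two radii. Note that $R_-$ does not depend on $r$. Write $z-z'=y_a-y_{a'}+\varrho\omega$, with $\varrho>0$ and $\omega\in S^2$. The distribution of $\varrho\omega$ is given by (\ref{conv}). By rotation invariance, given $\varrho\omega$ we have $z=y_a+\varrho_1\omega+\varrho_2e$, where $e$ is uniform on the unit circle orthogonal to $\omega$, and
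$$\varrho_1=\frac{\varrho^2+R_+R_-}{2\varrho},\qquad\varrho_2=\frac{\sqrt{(R_+^2-\varrho^2)(\varrho^2-R_-^2)}}{2\varrho}.$$
Let $H(r,\varrho,\omega)$ be the average of $\psi(r,z)\tilde\psi(r,z')$ over $e$. Then
$$Q(r)=\frac12\int_{|R_-|}^{R_+}\varrho\,d\varrho\int_{S^2}q(y_a-y_{a'}+\varrho\omega)\,H(r,\varrho,\omega)\,d\omega .$$
We have $|\partial_r\varrho_1|\le1$ and $|\partial_r\varrho_2|\le R_+(R_+^2-\varrho^2)^{-1/2}$. Hence $|\partial_rH|\le CR_+(R_+^2-\varrho^2)^{-1/2}$.

If $\vartheta$ is the angle between $y$ and $\omega$, then $|y+\varrho\omega|\ge\varrho\sin\vartheta$. As $\beta<2$, this gives $\sup_y\int k_\beta(y+\varrho\omega)\,d\omega\le C\varrho^{-\beta}$. By Fubini's theorem, $Q$ is absolutely continuous up to $r=s_a\wedge s_{a'}$, where $R_+=|R_-|$ and $Q=0$. Moreover,
$$|Q'(r)|\le CR_+^{1-\beta}+C\int_0^{R_+}\frac{R_+\,\varrho^{1-\beta}}{\sqrt{R_+^2-\varrho^2}}\,d\varrho\le CR_+^{1-\beta}.$$

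(2) By (\ref{inner}), $Q(r)=\int F_a\overline{F_{a'}}\,d\mu$, where, with $R=s_a-r$,
$$F_a(r,\eta)=e^{-i\eta\cdot y_a}\,R\int_{S^2}\psi(r,y_a+R\omega)\,e^{-iR\eta\cdot\omega}\,d\omega ,$$
and $F_{a'}$ is defined in the same way with $\tilde\psi$. For $\phi\in\mathcal C^1(S^2)$, one integration by parts in $\omega\cdot\eta/|\eta|$ gives $|R\int\phi\,e^{-iR\eta\cdot\omega}d\omega|\le C\|\phi\|_{\mathcal C^1}/|\eta|$. We apply this to the term of $\partial_r^jF_a$ in which all derivatives fall on the exponential, and bound the other terms trivially. This yields $|\partial_r^jF_a|\le C(1+|\eta|)^{j-1}$ for $j=0,1,2$.

Testing $f\le Ck_\beta$ against Gaussian kernels gives $\mu(|\eta|\le N)\le CN^\beta$ for $N\ge1$. We may therefore differentiate under the integral sign. Summing over dyadic shells, we obtain
$$|Q'(r)-Q'(r')|\le C\int\Big(\frac1{1+|\eta|}\wedge|r-r'|\Big)\mu(d\eta)\le C|r-r'|^{1-\beta}.$$
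\qed

We now prove that, for every $n\ge0$ and directions with $\|\dot\theta_i\|_{(1)}\le1$, the function $\partial_rd^nV$ is absolutely continuous in $r$ and
\begin{equation}\label{second}
|\partial_r^2d^nV(r,\theta)|\le C(\xi)\qquad\text{for almost every }r\in J .
\end{equation}
Let $L^0_r$ be $L_r$ with its coefficients frozen at $v=0$. For $S\subset\{1,\dots,n\}$, let $d_S$ be the derivative in the directions $\dot\theta_i$, $i\in S$. By (\ref{kolm}),
$$-\partial_rd^nV=\sum_S\big((d_SL^0_r)\,d_{S^c}\Psi_r\big)(0).$$
The second order coefficients of $d_SL^0_r$ are sums of functions $Q(r)$ as in Lemma \ref{spheres}. The first order ones have the form $\int\psi(r,z)G_r^a(dz)$ with $\psi$ Lipschitz, so they are Lipschitz in $r$. The right side is thus absolutely continuous, and
\begin{equation}\label{twoterms}
\partial_r^2d^nV=\sum_S\big((d_SL^0_r)\,d_{S^c}(L_r\Psi_r)\big)(0)-\sum_S\big((\partial_rd_SL^0_r)\,d_{S^c}\Psi_r\big)(0).
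\end{equation}
The first sum is bounded by $C(\xi)$, by Step 4 and Lemma \ref{chain}.

For the second sum, fix $r$ and $S$ and write $A_m=\partial_rd_SL^0_r$. When $\beta>1$, the size of $A_m$ need not be bounded. However, Lemma \ref{spheres} shows that
\begin{equation}\label{weight}
|m(\be)|\le C(s-r)^{-(\beta-1)^+}\quad\text{if $\be$ has a letter $e$ with $s_e\ge s>r$.}
\end{equation}
Differentiating $P_{r,s}A_m\Psi_s$ in $s$ gives
\begin{equation}\label{comm}
A_m\Psi_r=P_{r,0}A_m\Phi+\int_r^0P_{r,s}[A_m,L_s]\Psi_s\,ds .
\end{equation}
Only the words $o$ and $oo$ contribute to $A_m\Phi$, and their coefficients are bounded by (\ref{weight}).

In the commutator, at least one derivative falls on a coefficient of $L_s$. These coefficients depend only on the variables $v(\pi(s,z))$. The proof of (\ref{leib}) therefore gives
\begin{equation}\label{commsize}
\big|[A_m,L_s]\big|\le C\max\{|m(\be)|:\be\text{ has a letter of the form }\pi(s,z)\}.
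\end{equation}
The same bound holds for the $\theta$-derivatives of $L_s$. By (\ref{pi}) and (\ref{weight}), the right side is at most $C(s-r)^{-(\beta-1)^+}$, which is integrable in $s$ because $\beta<2$. Now apply $d_{S^c}$ to (\ref{comm}), keeping $m$ fixed. Lemma \ref{chain} gives $|(A_md_{S^c}\Psi_r)(0)|\le C(\xi)$, and (\ref{second}) is proved.

\smallskip
Suppose next that $\beta<1$, $\rho>2$ and $\theta=\theta(\zeta,1)$. We show that, for $r<r'$ in $J$ outside a null set,
\begin{equation}\label{third}
|\partial_r^2V(r,\theta)-\partial_r^2V(r',\theta)|\le C(\xi)\big(|r-r'|^{1-\beta}+\delta_I\big).
\end{equation}
Put $W_r=(L^0_r)^2-\partial_rL^0_r$. This operator has constant coefficients and, since $\beta<1$, bounded size. For $n=0$, (\ref{twoterms}) reads
$$\partial_r^2V=\big([L^0_r,L_r]\Psi_r\big)(0)+(W_r\Psi_r)(0).$$
The coefficient of a word in $L^0_r$ is uniformly Lipschitz in $r$, and it vanishes once $r$ reaches the time of one of its letters. By (\ref{pi}) and (\ref{commsize}), $|[L^0_r,L_r]|\le C\delta_I$. Moreover,
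$$(W_r\Psi_r)(0)-(W_{r'}\Psi_{r'})(0)=\int_r^{r'}(W_rL_s\Psi_s)(0)\,ds+\big((W_r-W_{r'})\Psi_{r'}\big)(0).$$
By (\ref{pi}), $\Psi_{r'}$ does not depend on the variables $v(a)$ with $s_a\le r'$. We may thus delete from $W_r-W_{r'}$ all words containing such a letter. By Lemma \ref{spheres}(2), what remains has size at most $C|r-r'|^{1-\beta}$; here we also use that $\int\psi(r,z)G_r^a(dz)$ is bounded in $\mathcal C^2$ on $\{r<s_a\}$ when $\psi\in\mathcal C^2$. Lemma \ref{chain} now gives (\ref{third}).

\step{Step 6: conclusion}

Let $\nabla_lK(\tau,\zeta)=l^{-1}(K(\tau+l,\zeta)-K(\tau,\zeta))$. All the norms below are taken on a fixed small box around $\tau=t_0$, $\zeta=(t_0,x_0)$. ``Bounded'' means bounded by $C(\xi)$, uniformly in small $l>0$ and in the remaining variables.

Combining (\ref{first}) with (P1), and letting $\delta_I\to0$ by (\ref{limit}), we find:
\begin{itemize}
\item[(A)] $K(\tau,\cdot)$ and $\nabla_lK(\tau,\cdot)$ are bounded in $\Lip^\rho$.
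\end{itemize}
Hence $K(t,t,x)$ is bounded in the norms of statement (i). In case (ii), (\ref{second}) and (P1) give in the same way:
\begin{itemize}
\item[(B)] if $\rho>1$, then $\nabla_l^2K(\tau,\cdot)$ is bounded in $\Lip^{\rho-1}$.
\end{itemize}
We also have:
\begin{itemize}
\item[(C)] if $2<\rho\le\rho_*$, then the distribution $\partial_\tau^2K$ is bounded in $\Lip^{\rho-2}$, jointly in $(\tau,\zeta)$.
\end{itemize}
Indeed, suppose first that $\rho\le2+\kappa$. By (\ref{second}) and (P2), the second difference quotient of $V(\cdot,\theta(\zeta,\lambda))$ at $r=-t_0$ is bounded in $\Lip^{\rho-2}$ as a function of $(\zeta,\lambda)$. By (\ref{limit}), so is $\lambda^2(\nabla^2_{\lambda l}K)(\lambda t_0,\zeta)$, and (C) follows on letting $l\to0$. Otherwise $\beta<1$ and $\rho\le3-\beta$. Then (\ref{third}) and (\ref{limit}) bound $\nabla_l^2K$ in $\Lip^{1-\beta}$ as a function of $\tau$, while (B) bounds it in $\Lip^1$ as a function of $\zeta$. Again (C) follows.

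Write $\rho=n+\gamma$ with $\gamma\in\,]0,1]$, and consider a distributional derivative $\partial_\tau^j\partial_\zeta^iK$ with $i+j\le n$.
\begin{itemize}
\item If $j=0$, it is $\gamma$-H\"older in $\zeta$ and Lipschitz in $\tau$, by (A).
\item If $j=1$, it is Lipschitz in $\zeta$ by (A), and Lipschitz in $\tau$ by (B).
\item If $j\ge2$, it is jointly $\gamma$-H\"older, by (C).
\end{itemize}
Thus, in case (ii), $K$ is bounded in $\Lip^\rho$, and so is $K(t,t,x)=E[u(t,x)^ke^{i\xi u(t,x)}]$.

In both cases the bounds decrease faster than any power of $|\xi|$. The density therefore exists, and
$$\partial_y^j\big(y^kp_{t,x}(y)\big)=\frac1{2\pi}\int_\IR(-i\xi)^je^{-i\xi y}\,E\big[u(t,x)^ke^{i\xi u(t,x)}\big]\,d\xi$$
is bounded in the required norms, uniformly in $y$. By Leibniz's rule and induction on $j$, so is $y^k\partial_y^jp_{t,x}(y)$. This proves Theorem \ref{main}. \qed

It remains to show that the exponents are optimal.

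\begin{proposition}\label{sharp}
Let $\sigma=1$ and $b=0$.
\begin{itemize}
\item[(1)] Let $\rho>0$, $f=k_\beta$ and $v_0=0$. There is a compactly supported $\tilde v_0\in\Lip^\rho$ such that, for every $y\ne0$, $t\mapsto p_{t,0}(y)$ belongs to no $\Lip^{\rho'}$ with $\rho'>\rho$.
\item[(2)] Let $\beta\in\,]0,2[$, $\kappa\ge0$ and $w=0$. There is a covariance (\ref{riesz}), with $\varphi\in\Lip^\kappa$ positive, such that $t\mapsto p_{t,x}(0)$ belongs to no $\Lip^{\rho'}$ with $\rho'>\rho_*$.
\item[(3)] Let $w=0$. There is a covariance satisfying (\ref{cov}) such that $t\mapsto p_{t,x}(0)$ belongs to no $\Lip^{\rho'}$ with $\rho'>1$.
\end{itemize}
\end{proposition}

\pf The variable $u(t,x)$ is Gaussian with mean $w(t,x)$. By (\ref{conv}), its variance $\mathrm v(t)$ satisfies
\begin{equation}\label{var}
\mathrm v'(t)=\int_{|z|\le2t}\frac{f(z)}{8\pi|z|}\,dz .
\end{equation}
Fix $\chi\in\mathcal C_c^\infty(]\frac12,\frac32[)$, non-negative and equal to $1$ near $1$. For $\gamma\ge0$ put $\chi_\gamma(\varrho)=\chi(\varrho)(\varrho-1)^\gamma1_{\{\varrho>1\}}$. This function belongs to $\Lip^\gamma$ and to no class of higher order.

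(1) Take $\tilde v_0(z)=\chi_\rho(|z|)$, so that $w(t,0)=t\chi_\rho(t)$. The variance is smooth for $t>0$. For $y\neq0$ and $t$ near $1$, $w(t,0)$ is therefore a smooth function of $(t,p_{t,0}(y))$. Hence $p_{t,0}(y)$ is no more regular than $\chi_\rho$.

(2) Let $\gamma=\rho_*-2$ and $q(z)=\chi_\gamma(|z|)/|z|$. Then
$$\cF q(\eta)=\frac{4\pi}{|\eta|}\int\chi_\gamma(\varrho)\sin(\varrho|\eta|)\,d\varrho=O\big((1+|\eta|)^{-2-\gamma}\big).$$
Since $\cF k_\beta$ is a positive multiple of $|\eta|^{\beta-3}$ and $2+\gamma\ge3-\beta$, the function $f=k_\beta+cq$ is non-negative definite for small $c>0$. It has the required form because $\gamma\ge\kappa$. By (\ref{var}), $\mathrm v''(t)=(2t)^{1-\beta}+c\chi_\gamma(2t)$. The claim follows from $p_{t,x}(0)=(2\pi\mathrm v(t))^{-1/2}$.

(3) Let $g_j$ be the centered Gaussian density on $\IR^3$ with covariance $4^{-j}\mathrm{Id}$, and put
$$f=\sum_{j\ge1}j^{-3}\,g_j*\Big(G(1)+\frac1{2\pi^2|\cdot|^2}\Big).$$
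Its Fourier transform is $|\eta|^{-1}(1+\sin|\eta|)\sum_jj^{-3}e^{-4^{-j}|\eta|^2/2}\ge0$. The $j$-th term contributes $O(j^{-2})$ to (\ref{cov}), so that condition holds. By (\ref{var}), $\mathrm v'(\frac12+2^{-j})-\mathrm v'(\frac12-2^{-j})\ge cj^{-3}$ for large $j$. Hence $\mathrm v'$ is not H\"older continuous of any order. \qed

The restriction coming from the data is not special to additive noise. If $b=0$, then $\int y\,p_{t,x}(y)\,dy=w(t,x)$ for every $\sigma$. Bounds in $\Lip^{\rho'}(\mathcal N)$ as in Theorem \ref{main} therefore force $w\in\Lip^{\rho'}(\mathcal N)$.

\end{document}
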